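\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{expl}{Example}[section]
\newtheorem{rem}[expl]{Remark}
\numberwithin{equation}{section}
\def\D{\mathrm D}
\def\i{\mathrm i}
\def\d{\mathrm d}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\U{\mathcal U}
\def\A{\mathcal A}
\def\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\title[Energy estimates imply Strichartz estimates]{Energy estimates imply Strichartz estimates for wave equations with time-dependent speed and dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that oscillations of a time-dependent propagation speed or weak dissipation affect Strichartz estimates only through the energy. For an arbitrary measurable speed between two positive constants, the Strichartz norms of a solution on any time interval are bounded by its energy at the two ends of the interval, in a sharp range of exponents. As a consequence the known energy estimates, among them those of [F. Hirosawa, J. Wirth, {\em $C^m$-theory of damped wave equations with stabilisation}, J. Math. Anal. Appl. 343 (2008) 1022--1035], imply global Strichartz estimates, including the endpoint, with no further loss of derivatives or decay. The $L^p$--$L^q$ decay estimates hold as well once the data are changed by fixed bounded and invertible Fourier multipliers, and they can fail otherwise. This answers a question of Wirth.
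\end{abstract}

\maketitle

\section{The problem and its background}
Let $n\ge2$ and consider on $\R^n$ the Cauchy problem
$$ \square u+2b(t)u_t=F,\qquad u(0,\cdot)=u_1,\quad u_t(0,\cdot)=u_2 . $$
In terms of $\lambda(t)=\exp\int_0^tb(s)\d s$ the equation reads
\begin{equation}\label{eq}
\lambda^{-2}\partial_t(\lambda^2\partial_tu)-\Delta u=F .
\end{equation}
We study \eqref{eq} for any positive measurable $\lambda$ with $\lambda$ and $1/\lambda$ locally bounded. This includes variable speeds: the new time $\int_0^ta(s)\d s$ turns $u_{tt}-a^2\Delta u+2bu_t=a^2F$ into \eqref{eq} with $\lambda^2=a\exp(2\int_0^t b)$. The vectors $V=\lambda(|\D|u,u_t)^T$ and $G=-(\lambda F,0)^T$ satisfy
\begin{equation}\label{sys}
(L-|\D|)V=G,\qquad L=B^{-1}J\partial_tB^{-1},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
where $B=\diag(B_1,B_2)=\diag(\lambda,\lambda^{-1})$. Let $\U(t,s,\rho)$ be the fundamental solution of $LV=\rho V$. This system is understood as
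\begin{equation}\label{ode}
Y_1'=\rho\lambda^{-2}Y_2,\qquad Y_2'=-\rho\lambda^2Y_1
\end{equation}
for the absolutely continuous vector $Y=B^{-1}V$. In particular $\det\U=1$. Solutions of \eqref{sys} are defined frequency by frequency through
$$ V(t)=\U(t,t_0,|\D|)V(t_0)-\int_{t_0}^t\U(t,s,|\D|)JG(s)\d s . $$
Since $\|V(t)\|_2^2$ is $\lambda^2(t)$ times the energy, bounds for $\U$ are energy estimates. We ask what such bounds say about dispersion.

Put $\nu=(n-1)/2$. For sufficiently smooth and very slowly oscillating coefficients one has
\begin{equation}\label{decay}
\|(\nabla u,u_t)(t)\|_{r}\lesssim\lambda(t)^{-1}(1+t)^{-\nu(1-2/r)}
\big(\|\langle\D\rangle^{s+1}u_1\|_{r'}+\|\langle\D\rangle^{s}u_2\|_{r'}\big)
\end{equation}
if $F=0$, $r>2$ and $s>n(1-2/r)$; see \cite{RS} for bounded speeds, \cite{W06} for non-effective dissipation, and also \cite{RY}, \cite{MR}. Periodic speeds, on the other hand, make the energy grow exponentially \cite{Y}. Between these extremes, Hirosawa \cite{H} and Hirosawa and Wirth \cite{HW} proved energy estimates for much faster oscillations under stabilisation conditions. Later results of this kind are in \cite{GG24}, \cite{HN}, \cite{GG26}. The representations of solutions used there lack the symbol estimates in $\xi$ on which the proofs of \eqref{decay} rest. Wirth \cite[Open Problem 1]{W09} asked whether Strichartz type decay estimates hold under stabilisation.

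For space-time Strichartz estimates with general coefficients depending on $(t,x)$, two derivatives in $L^1_tL^\infty_x$ suffice locally in time \cite{T}, and derivatives are lost for H\"older regularity below $C^2$ \cite{ST}. Global estimates under decay conditions on derivatives are in \cite{MT}. Frey and Schippa \cite{FS} and, with time dependence, Frey and Mesfun \cite{FM} obtain estimates without loss for Lipschitz coefficients of a special structure.

We show that for \eqref{eq} no regularity and no control of oscillations is needed beyond the energy estimate itself. A special case of Theorem~\ref{thm1} is the following. If $a$ is measurable, $K^{-1}\le a\le K$ and $u_{tt}-a(t)^2\Delta u=F$, then
$$
\|u\|_{L^{\frac{2(n+1)}{n-1}}(I\times\R^n)}\le C(n,K)\Big(\sum_{t\in\partial I}\|(u,u_t)(t)\|_{\dot H^{1/2}\times\dot H^{-1/2}}+\|F\|_{L^{\frac{2(n+1)}{n+3}}(I\times\R^n)}\Big)
$$
on every compact interval $I$. This holds although the Cauchy problem may be ill-posed even in distributions \cite{CDS}. Theorem~\ref{thm2} turns energy estimates into global Strichartz estimates. Theorem~\ref{thm3} and Example~\ref{ex:echo} settle Wirth's question: \eqref{decay} is false in general under stabilisation, but true after a renormalisation of the data.

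We use no asymptotic representation of solutions. The operator $L$ is self-adjoint in the \emph{time} variable and commutes with $|\D|$, and $e^{\i yL}$ propagates with speed at most one however rough $\lambda$ is. Hence the inverse of $L-|\D|$ given formally by $-\i\int_0^\infty e^{\i yL}e^{-\i y|\D|}\d y$ inherits the dispersion of the free wave group. It is not the retarded inverse, and the energy is needed only to pass from one to the other. Exchanging the roles of the variables is a classical device in one space dimension, see \cite{FZ}. Functional calculus based on finite propagation speed goes back to \cite{CGT}, and one-dimensional Dirac operators in the space variables are used in \cite{FS}. Lemma~\ref{lem:res} is modelled on the uniform Sobolev inequalities of \cite{KRS}, and its proof uses ideas from \cite{KT} and \cite{BS}.

Section~\ref{sec2} lists the conditions on $\lambda$ and Section~\ref{sec3} contains examples and counterexamples. The estimates at a fixed frequency are derived in Section~\ref{sec4}. The theorems and two nonlinear applications follow in Section~\ref{sec5}.

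We call $r\in[2,\infty)$ \emph{admissible} if the exponent $q$ defined by
$$ \frac1q=\nu\Big(\frac12-\frac1r\Big) $$
satisfies $q\ge2$. Exponents $\tilde r$ and $\tilde q$ are related in the same way. With $\gamma=(\nu+1)(\frac12-\frac1r)$ we put
$$ \|V\|_{S^r(I)}=\||\D|^{-\gamma}V\|_{L^q(I;L^r)},\qquad \|G\|_{N^r(I)}=\||\D|^{\gamma}G\|_{L^{q'}(I;L^{r'})} . $$
For $r_*=2(n+1)/(n-1)$ we have $q=r_*$ and $\gamma=1/2$. All other wave-admissible pairs of \cite{KT} with $r<\infty$ are reached by Sobolev embedding. We fix a Littlewood--Paley partition $P_j=\psi(2^{-j}|\D|)$, $j\in\mathbb Z$, with $\psi\ge0$ supported in $[1/2,2]$, and a function $\phi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. We write $\check g(\tau)=\int g(y)e^{\i y\tau}\d y$, and $\Phi_\ell(t,\rho)=\U(t,0,\rho)e_\ell$, $\ell=1,2$, for the columns of $\U(t,0,\rho)$. In Sections~\ref{sec4} and~\ref{sec5} the constants in $\lesssim$ and $\approx$ depend only on $n$, the exponents, fixed cut-off functions and the constants $K$, $M$ below.

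\section{Assumptions}\label{sec2}
Each theorem uses only some of the following conditions. The first refers to an interval $I$. In the others $\lambda$ is given on $[0,\infty)$ and normalised by $\lambda(0)=1$.
\begin{description}
\item[(B)] {\em boundedness}: $\lambda(t)\le K\lambda(s)$ for all $t,s\in I$;
\item[(D)] {\em doubling}: $\lambda(t)\le K\lambda(s)$ for $t,s>0$ with $1/2\le t/s\le2$;
\item[(N)] {\em non-effectiveness}:
$$ \frac1t\int_0^t\Big(\frac{\lambda^2(s)}{\lambda^2(t)}+\frac{\lambda^2(t)}{\lambda^2(s)}\Big)\d s\le K,\qquad t>0; $$
\item[(E1)] {\em energy estimate for the data}: $|\Phi_1(t,\rho)|\le M\langle\rho\rangle/\rho$ and $|\Phi_2(t,\rho)|\le M$ for $t\ge0$, $\rho>0$;
\item[(E2)] {\em energy estimate for the source}: $|\U(t,s,\rho)e_2|\le M$ for $0\le s\le t$, $\rho>0$.
\end{description}

The first three conditions concern only the size of $\lambda$. They survive multiplication of $\lambda$ by any measurable function between two positive constants. Up to the value of $M$, conditions (E1) and (E2) together are equivalent to the energy inequality
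\begin{equation}\label{energy}
\lambda(t)\|(\nabla u,u_t)(t)\|_2\lesssim\|u_1\|_{H^1}+\|u_2\|_2+\|\lambda F\|_{L^1L^2}.
\end{equation}
This is the case $r=\tilde r=2$ of the Strichartz estimate \eqref{full} proved below, so these two conditions are necessary for it.

\begin{rem}\label{rem:scale}
Replacing $\lambda(t)$, $V(t,x)$ and $G(t,x)$ by $\lambda(2^{-j}t)$, $V(2^{-j}t,2^{-j}x)$ and $2^{-j}G(2^{-j}t,2^{-j}x)$ preserves \eqref{sys} and the conditions (B), (D), (N), (E2). It multiplies the $L^2_x$, $S^r$ and $N^r$ norms by the same factor $2^{jn/2}$. Estimates for $P_jV$ therefore reduce to $j=0$.
\end{rem}

\section{Examples}\label{sec3}
The first three examples are classes of coefficients to which the theorems apply. The last two show their limits.

\begin{expl}\label{ex:HW}
Let $2b=\mu+\sigma$ satisfy the assumptions of \cite{HW}. That is, $\mu>0$, $\mu'<0$, $\limsup_{t\to\infty}t\mu(t)<1$, the primitive of $\sigma$ is bounded, and
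$$ \int_0^t\big|e^{\int_0^s\sigma}-\omega_\infty\big|\d s\lesssim\Theta(t)=o(t),\quad |b^{(k)}|\lesssim\Xi^{-k-1}\ (0\le k\le m),\quad\int_t^\infty\Xi^{-m-1}\d s\lesssim\Theta(t)^{-m} $$
with $\omega_\infty>0$ and $\Xi\gtrsim\Theta$. Then (D), (N), (E1) and (E2) hold.

Indeed, $1\lesssim\lambda^2(t)/\lambda^2(s)\lesssim(t/s)^\alpha$ for $0<s\le t$ with some $\alpha<1$, which gives (D) and (N). Condition (E1) is \cite[Theorem 1]{HW}. The estimates in the hyperbolic and intermediate zones \cite[Sections 4.2, 4.3]{HW} state that $\|\U(t,s,\rho)\|\lesssim1$ if $t\ge s$ and $\rho\ge N\mu(s)$, with a fixed $N$. This covers $t\ge s\ge N'/\rho$, where $N'=N\sup_t t\mu(t)$. For $s\le t\le N'/\rho$, Lemma~\ref{lem:diss} below gives $|\U(t,s,\rho)e_2|\lesssim\lambda(s)/\lambda(t)\lesssim1$. Composing the two bounds yields (E2).
\end{expl}

\begin{expl}\label{ex:H}
Consider $u_{tt}=a(t)^2\Delta u$ with $a\approx1$. Then (B), (D) and (N) hold. If the energy of all solutions is bounded by a fixed multiple of the initial energy, then $\U(t,0,\rho)$ is bounded. So is its inverse, and (E1) and (E2) follow. By \cite{H}, see also \cite[Theorem 3]{W09}, this is the case if
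\begin{equation}\label{stab}
\int_0^t|a(s)-a_\infty|\d s\lesssim(1+t)^\alpha,\qquad|a^{(k)}(t)|\le C_k(1+t)^{-k\beta},\quad1\le k\le m,
\end{equation}
with $m\ge2$, $0\le\alpha<1$ and $\beta\ge\alpha+(1-\alpha)/m$. Wirth's question concerns \eqref{stab} with $\beta>\alpha$ and all $k$.
\end{expl}

\begin{expl}\label{ex:rough}
Let $a\approx1$ on a bounded interval $[0,T]$. If $a$ is log-Lipschitz, then $|\Phi_\ell|\lesssim\langle\rho\rangle^{cT}$ by \cite{CDS}. If $a$ belongs to the Zygmund class, then $|\Phi_\ell|\lesssim1$ by \cite{Ta}. Theorem~\ref{thm2}(a) gives Strichartz estimates with the same loss as the energy estimate in the first case, and with no loss in the second.
\end{expl}

\begin{expl}[Failure of \eqref{decay} under stabilisation]\label{ex:echo}
Fix $2<r\le\infty$, put $\theta=1-2/r$ and let $0<\beta<\nu\theta/(1+n\theta)$. With $T_j=4^j$, $\delta_j=T_j^\beta$ and a non-zero $0\le\eta\in C_0^\infty(0,1/2)$ define
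$$ a^2=1+h,\qquad h(t)=\sum_{j\ge1}j^{-2}\delta_j^{-1}\eta\big((t-T_j)/\delta_j\big). $$
Then \eqref{stab} holds with $\alpha=0$ and all $k$. Take $u_1=0$ and $\hat u_2=\psi(\delta_j\rho)$, where $\rho=|\xi|$. As $h\in L^1$, one iteration of Duhamel's formula gives, uniformly in $t$,
$$ \hat u_t=\Big(\cos\rho t-\frac\rho2\int_0^th(s)\big(\sin\rho t+\sin\rho(2s-t)\big)\d s+O(\rho^2)\Big)\psi(\delta_j\rho). $$
Put $t=2T_j$ and integrate in $\xi$. The terms with $\cos\rho t$ and $\sin\rho t$, and those from the bumps before the $j$th, oscillate in $\rho$ with frequency at least $T_j$. They contribute $O((\delta_j/T_j)^N)$ for every $N$. The remainder contributes $O(\delta_j^{-n-2})$. What is left is a non-zero constant times
$$ j^{-2}\delta_j^{-n-1}\iint\eta(s)\psi(\rho)\rho^n\sin(2\rho s)\d s\,\d\rho, $$
and this integral is positive. Hence $|u_t(2T_j,0)|\gtrsim j^{-2}\delta_j^{-n-1}$ for large $j$. By Bernstein's inequality,
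$$ \|u_t(2T_j)\|_r\gtrsim j^{-2}T_j^{-\beta(1+n\theta)}\|\langle\D\rangle^su_2\|_{r'} $$
for every fixed $s$. So \eqref{decay} fails, in every dimension $n\ge2$.
\end{expl}

\begin{expl}[The range of exponents and the role of isotropy]\label{ex:sharp}
We test the inequality
\begin{equation}\label{twopt}
\|V\|_{S^r([t_0,t_1])}\le C\big(\|V(t_0)\|_2+\|V(t_1)\|_2\big),\qquad F=0,
\end{equation}
with $C$ independent of the interval. Take a coefficient which is even in $t$, periodic for $t>0$, and gives the free wave equation near $t=0$. Suppose that for $\xi$ on a hypersurface $\Sigma$ through $\xi_*\ne0$ the monodromy matrix $\mathcal M(\xi)$ has the eigenvector $e_1$, and that the modulus $\kappa$ of the eigenvalue at $\xi_*$ is less than $1$. Put $\delta=\kappa^{2N}$. Let $Q$ be a box centred at $\xi_*$, of diameter $O(\delta^{1/3})$ and within distance $O(\delta)$ of $\Sigma$. On $Q$ the expanding component of $e_1$ is $O(\delta)$ and the eigenvalues vary by $O(\delta^{1/3})=O(1/N)$. Therefore
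$$ |\mathcal M(\xi)^Ne_1|\lesssim\kappa^N+\delta\kappa^{-N}=2\delta^{1/2}. $$
The solution with $\hat u_1=1_Q$ and $u_2=0$ is even in $t$. After $N$ periods in either direction it satisfies $\|V\|_2\lesssim\delta^{1/2}|Q|^{1/2}$. For small $|t|$ we have $\hat u=\cos(t|\xi|)1_Q$, so $|\D|^{-\gamma}V$ has modulus $\gtrsim|Q|$ on a box of measure $\approx|Q|^{-1}$. Thus \eqref{twopt} implies
\begin{equation}\label{knapp}
|Q|^{1/2-1/r}\lesssim\delta^{1/2}.
\end{equation}

(i) Take the period $\pi$, with $\lambda=1$ on $[0,\pi/2)$ and $\lambda=2$ on $[\pi/2,\pi)$. By \eqref{ode}, $\mathcal M=\diag(-1/4,-4)$ on the unit sphere. We may take $|Q|=\delta^{(n+1)/2}$, and \eqref{knapp} forces $r\ge r_*$.

(ii) Let $n=2$ and consider, with $V=(|\D|u,u_t)^T$, the anisotropic equation $u_{tt}=\operatorname{div}(A(t)\nabla u)$ of period $2$, where $A=I$ on $[0,1)$ and $A=\diag(4,9)$ on $[1,2)$. With $\omega_1=|\xi|$ and $\omega_2=(4\xi_1^2+9\xi_2^2)^{1/2}$, one period maps $(\hat u,\hat u_t)=(1,0)$ to
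$$ \Big(\cos\omega_1\cos\omega_2-\frac{\omega_1}{\omega_2}\sin\omega_1\sin\omega_2,\ -\omega_2\cos\omega_1\sin\omega_2-\omega_1\sin\omega_1\cos\omega_2\Big). $$
Write $\omega_1=(2k+\frac12)\pi+z_1$ and $\omega_2=(5k+\frac12)\pi+z_2$ with small $z$. Then $\Sigma$ is the curve $\omega_2\tan z_1+\omega_1\tan z_2=0$, and the eigenvalue has modulus close to $2/5$ for large $k$. The map $\xi\mapsto(\omega_1,\omega_2)$ is a homogeneous diffeomorphism of the open quadrant onto the sector $2<\omega_2/\omega_1<3$. So, as $k\to\infty$, a translate of $\Sigma$ converges in $C^2$ to an invertible linear image of the curve $z_2=-\arctan(\frac52\tan z_1)$, whose curvature changes sign at $0$. For a large fixed $k$ we can thus choose $\xi_*$ where the curvature of $\Sigma$ vanishes, and $|Q|=\delta^{4/3}$. Now \eqref{knapp} forces $r\ge8$, whereas $r_*=6$. Hence Theorem~\ref{thm1} is false for matrix-valued speeds.
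\end{expl}

\section{Estimates at a fixed frequency}\label{sec4}
In the first two subsections $\lambda$ is defined on $\R$ and $\lambda^{\pm1}$ are bounded. These bounds will not enter the estimates. Since $B$ is bounded, invertible and self-adjoint, $L$ is self-adjoint in $L^2(\R;\C^2)$ with domain $BH^1$. The only quantitative condition we need is
\begin{equation}\label{loc}
\lambda(t)\le K\lambda(s)\qquad\text{for }|t-s|\le1 .
\end{equation}

\subsection{Functions of the operator $L$}
Put
$$ c_\ell(t)=B_\ell(t)\|B_\ell^{-1}\|_{L^2(t,t+1)},\qquad\|f\|_*=\sup_{\rho\in\R}(1+\rho^2)|f(\rho)| . $$

\begin{lem}\label{lem:L}
{\rm(a)} We have $\supp e^{\i yL}v\subset\supp v+[-|y|,|y|]$.

{\rm(b)} If $f$ is continuous and $\|f\|_*<\infty$, then $f(L)$ has an integral kernel such that $B(t)^{-1}f(L)(t,s)B(s)^{-1}$ is continuous and
$$ |f(L)(t,s)_{\ell\ell'}|\le2c_\ell(t)c_{\ell'}(s)\|f\|_* . $$

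{\rm(c)} Under \eqref{loc}, $\|\check g(L)\|_{L^1\to L^\infty}\lesssim\|g\|_{W^{2,1}(\R\setminus\{0\})}$.
\end{lem}
\begin{proof}
(a) A bounded Lipschitz function $w$ preserves the domain of $L$. As $B^{-1}JB^{-1}=J$,
\begin{equation}\label{comm}
[L,w]=w'J .
\end{equation}
Take $w=e^{2\tau h}$ with $\tau>0$ and $h$ real, bounded and $1$-Lipschitz. For $v$ in the domain, $v_y=e^{\i yL}v$ satisfies $|\partial_y\langle wv_y,v_y\rangle|\le2\tau\langle wv_y,v_y\rangle$. Hence $\|e^{\tau h}v_y\|_2\le e^{\tau|y|}\|e^{\tau h}v\|_2$, and this extends to all $v\in L^2$. Choose $h=\min(\dist(\cdot,\supp v),|y|+1)$ and let $\tau\to\infty$.

(b) For $v$ in the domain, $|(v_\ell/B_\ell)'|=|(Lv)_{3-\ell}|/B_\ell$. The inequality $|h(t)|\le\int_t^{t+1}(|h|+|h'|)$ for $h=v_\ell/B_\ell$ gives
\begin{equation}\label{sob}
|v_\ell(t)|\le\int_t^{t+1}\frac{B_\ell(t)}{B_\ell(s)}\big(|v|+|Lv|\big)\d s\le\sqrt2\,c_\ell(t)\|(L\pm\i)v\|_2 .
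\end{equation}
So $((L+\i)^{-1}v)_\ell(t)=\langle v,h_{\ell,t}\rangle$ with $\|h_{\ell,t}\|_2\le\sqrt2c_\ell(t)$. The map $t\mapsto h_{\ell,t}/B_\ell(t)$ is norm continuous, because $B^{-1}(L+\i)^{-1}$ is bounded from $L^2$ to $H^1\subset C^{1/2}$. The factorisation $f(L)=(L+\i)^{-1}(1+L^2)f(L)(L-\i)^{-1}$ shows that the kernel is $\langle(1+L^2)f(L)h_{\ell',s},h_{\ell,t}\rangle$.

(c) Now $c_\ell\le K$. If $g$ is continuous at $0$, two integrations by parts bound $\|\check g\|_*$, and (b) applies. By subtraction it remains to treat $g=1_{y>0}e^{-y}$, for which $\check g(L)=\i(L+\i)^{-1}$. Let $h\in L^1\cap L^2$ and $v=(L+\i)^{-1}h$. By \eqref{sob} and duality, $\|v\|_2\lesssim\|h\|_1$. The first inequality in \eqref{sob} then gives $\|v\|_\infty\lesssim\|v\|_2+\|h\|_1\lesssim\|h\|_1$.
\end{proof}

\subsection{A uniform resolvent estimate}
Let $\A=L-|\D|$ be the self-adjoint generator of the unitary group $e^{\i yL}e^{-\i y|\D|}$ on $L^2(\R^{1+n};\C^2)$. Let $0\le\chi\in C_0^\infty(0,\infty)$, and let $W(y,x)$ be the convolution kernel of $e^{-\i y|\D|}\chi(|\D|)$. By Appendix A.1,
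\begin{equation}\label{free}
|\partial_y^mW(y,x)|\lesssim\langle y\rangle^{-\nu}\langle|x|-|y|\rangle^{-2},\qquad m=0,1,2 .
\end{equation}

\begin{lem}\label{lem:res}
Assume \eqref{loc} and let $r,\tilde r\ge r_*$ be admissible. Then for $0<\eps\le1$ and $G\in L^2(\R^{1+n};\C^2)$,
\begin{align}
\|\chi(|\D|)(\A+\i\eps)^{-1}G\|_{L^qL^r}&\lesssim\|G\|_{L^{\tilde q'}L^{\tilde r'}},\label{res1}\\
\|\chi(|\D|)(\A+\i\eps)^{-1}G\|_{L^qL^r}&\lesssim\eps^{-1/2}\|G\|_{L^2L^2}.\label{res2}
\end{align}
\end{lem}
\begin{proof}
We use all points $X=(1/q,1/r)$ of the triangle $\triangle=\{0\le1/r\le1/q\le1/2\}$, and write
$$ \|G\|_{X'}=\|G\|_{L^{q'}L^{r'}},\qquad d(X)=\frac1q-\nu\Big(\frac12-\frac1r\Big). $$
The pairs in the statement are points of $\triangle$ with $d=0$. For $g\in L^1(\R)$ put
$$ T[g]=\check g(\A)\chi(|\D|)=\int g(y)e^{\i yL}e^{-\i y|\D|}\chi(|\D|)\d y . $$
We establish the inequality
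\begin{equation}\label{dyad}
|\langle T[g]\tilde G,G\rangle|\lesssim2^{k(d(X)+d(\tilde X))}\|G\|_{X'}\|\tilde G\|_{\tilde X'}
\end{equation}
in several cases and then sum over $k$.

{\sl Part 1.} Say that $g$ has scale $2^k$ if it is $C^2$ away from $0$ with $|g|+|g'|+|g''|\lesssim1$, and is supported in $2^{k-1}\le|y|\le2^{k+1}$ (in $|y|\le2$ if $k=0$). We claim \eqref{dyad} for such $g$ whenever $X,\tilde X\in\triangle$ have the same $r$.

By unitarity, $\|T[g]\|_{L^2\to L^2}\lesssim2^k$. Moreover,
$$ T[g]G(\cdot,x)=\int_{\R^n}\Big(\int g(y)W(y,x-x')e^{\i yL}\d y\Big)G(\cdot,x')\d x' . $$
By \eqref{free}, $\|gW(\cdot,x)\|_{W^{2,1}(\R\setminus\{0\})}\lesssim2^{-k\nu}$ uniformly in $x$. So Lemma~\ref{lem:L}(c) gives $\|T[g]\|_{L^1\to L^\infty}\lesssim2^{-k\nu}$. By interpolation, $T[g]$ maps $L^{r'}(\R^{1+n})$ to $L^r(\R^{1+n})$ with norm $\lesssim2^{k(2/r-\nu(1-2/r))}$.

Cut the time axis into intervals of length $2^k$. If $G$ and $\tilde G$ are each supported in one of them, H\"older's inequality in time costs a factor $2^{k(1/q+1/\tilde q-2/r)}$ and gives \eqref{dyad}. By Lemma~\ref{lem:L}(a) each interval interacts with only boundedly many others. Since $q',\tilde q'\le2$, the Cauchy--Schwarz inequality sums these estimates and proves the claim.

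{\sl Part 2.} Let $\phi_0=\phi$ and $\phi_k(y)=\phi(2^{-k}y)-\phi(2^{1-k}y)$ for $k\ge1$. With $g_k=1_{y>0}e^{-\eps y}\phi_k$ we have, in the operator norm of $L^2$,
$$ \chi(|\D|)(\A+\i\eps)^{-1}=-\i\sum_{k\ge0}T[g_k], $$
and $g_k$ has scale $2^k$ uniformly in $\eps$. We claim \eqref{dyad} for $g=g_k$, $k\ge1$, and all $X,\tilde X\in\triangle$ with $d(X)>0$ and $d(\tilde X)>0$.

Put $p_k(y)=\exp(-2^{-k}|y|)$. Since $|g_k^{(m)}|\lesssim2^{-km}$ for $m\le2$,
$$ |\check g_k(\tau)|\lesssim\frac{2^{k+1}}{1+4^k\tau^2}=\check p_k(\tau). $$
The operator $\chi(|\D|)\ge0$ commutes with $\A$. So the spectral theorem and the Cauchy--Schwarz inequality give
$$ |\langle T[g_k]\tilde G,G\rangle|^2\lesssim\langle T[p_k]G,G\rangle\,\langle T[p_k]\tilde G,\tilde G\rangle . $$
Now $p_k\phi_l$ is $\exp(-2^{l-1-k})$ times a function of scale $2^l$. Part 1 and $d(X)>0$ yield
$$ \langle T[p_k]G,G\rangle\lesssim\sum_{l\ge0}\exp(-2^{l-1-k})\,2^{2ld(X)}\|G\|_{X'}^2\lesssim2^{2kd(X)}\|G\|_{X'}^2 . $$
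The same holds for $\tilde G$, and the claim follows.

{\sl Part 3.} Now let $X$, $\tilde X$ be the points in the statement. As $q,\tilde q\le r_*\le r,\tilde r$, the term $T[g_0]$ is bounded by Part 1 with spatial exponent $r_*$ and Bernstein's inequality. Let $k\ge1$.

If $q<r$, put $Z=(1/q,0)$ and $\kappa=\nu$. If $q=r$, put $Z=(0,0)$ and $\kappa=\nu+1$. The points $X_\tau=(1-\tau)X+\tau Z$ lie in $\triangle$ for $-\tau_0\le\tau\le1$ with some $\tau_0>0$, and $d(X_\tau)=-\kappa\tau/r$. Define $\tilde X_{\tilde\tau}$ in the same way. Inequality \eqref{dyad} for $g_k$ and $(X_\tau,\tilde X_{\tilde\tau})$ holds at $(\tau,\tilde\tau)=(1,1)$ by Part 1, and on $[-\tau_0,0)^2$ by Part 2. By complex interpolation of mixed-norm spaces \cite[Chapter 5]{BL} it holds on the convex hull of these points. This hull contains a square $[-\tau_1,\tau_1]^2$ with $\tau_1>0$.

Let $\|G\|_{X'}=1$. We claim that $G=\sum_{m\in\mathbb Z}G_m$ with disjoint supports and
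\begin{equation}\label{atoms}
\|G_m\|_{X_\tau'}\le a_m2^{-md(X_\tau)}\quad(|\tau|\le\tau_1),\qquad\sum_ma_m^2\lesssim1 .
\end{equation}
If $q=r$, this is Appendix A.2 on $\R^{1+n}$ with $p=r'\le2$. If $q<r$, apply A.2 with $p=r'$ to each $G(t,\cdot)$, obtaining numbers $a_m(t)$, and put $a_m=\|a_m(\cdot)\|_{q'}$. Since $r'\le q'$,
$$ \sum_ma_m^{q'}\le\int\Big(\sum_ma_m(t)^{r'}\Big)^{q'/r'}\d t\lesssim1 , $$
and $q'\le2$ gives \eqref{atoms}.

Decompose $\tilde G$ with $\|\tilde G\|_{\tilde X'}=1$ in the same way. Then
$$ |\langle T[g_k]\tilde G_l,G_m\rangle|\lesssim a_m\tilde a_l\,2^{(k-m)d(X_\tau)+(k-l)d(\tilde X_{\tilde\tau})} . $$
Choosing $\tau,\tilde\tau\in\{\pm\tau_1\}$ according to the signs of $k-m$ and $k-l$, we bound the right side by $a_m\tilde a_l2^{-c|k-m|-c|k-l|}$ with $c>0$. The sum over $k,l,m$ is $O(1)$ by the inequalities of Young and Cauchy--Schwarz. This proves \eqref{res1}.

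{\sl Part 4.} By \eqref{res1} with $\chi^2$ in place of $\chi$,
$$ \eps\|\chi(|\D|)(\A-\i\eps)^{-1}G\|_{L^2L^2}^2=-\Im\langle\chi^2(|\D|)(\A+\i\eps)^{-1}G,G\rangle\lesssim\|G\|_{L^{q'}L^{r'}}^2 . $$
This is the dual of \eqref{res2}.
\end{proof}

\subsection{Estimates in the hyperbolic zone}
The resolvent estimate applies to any solution on a compact interval, once the solution is continued as a free wave on both sides.

\begin{lem}\label{lem:two}
Let \eqref{loc} hold for $t,s\in I=[t_0,t_1]$. Let $(L-|\D|)V=G$ on $I$, where $V$ and $G$ have Fourier support in $1/4\le|\xi|\le4$. Then for admissible $r,\tilde r\ge r_*$,
$$ \|V\|_{L^q(I;L^r)}\lesssim\|V(t_0)\|_2+\|V(t_1)\|_2+\|G\|_{L^{\tilde q'}(I;L^{\tilde r'})} . $$
If $G=0$, then $\|V\|_{L^q(I;L^r)}\lesssim\sup_I\|V(t)\|_2$ for all admissible $r$.
\end{lem}
\begin{proof}
Assume that the right side is finite. Then $G\in L^1(I;L^2)$ by Bernstein's inequality, and by approximation we may assume $G\in L^2(I;L^2)$. Extend $\lambda$ by $\lambda(t_0)$ to the left and by $\lambda(t_1)$ to the right, which preserves \eqref{loc}. Extend $G$ by zero and $V$ as a solution. Then $\|V(t)\|_2$ is constant on each of the two half-lines.

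Let $w(t)=\max(1-\eps\dist(t,I),0)$. The function $wV$ lies in the domain of $\A$, and by \eqref{comm}
$$ (\A+\i\eps)(wV)=G+R,\qquad R=w'JV+\i\eps wV . $$
Here
$$ \eps^{-1}\|R\|_{L^2L^2}^2\le4\big(\eps\|V\|_{L^2(I;L^2)}^2+\|V(t_0)\|_2^2+\|V(t_1)\|_2^2\big). $$
Choose $\chi=1$ on $[1/4,4]$, so that $wV=\chi(|\D|)(\A+\i\eps)^{-1}(G+R)$. Apply \eqref{res1} to $G$ and \eqref{res2} to $R$, and let $\eps\to0$. This proves the first estimate. For $r<r_*$ the second follows by H\"older's inequality between $L^\infty L^2$ and $L^{r_*}L^{r_*}$.
\end{proof}

\begin{lem}\label{lem:hyp}
Under {\rm(D)} and {\rm(E2)}, $\|\U(t,s,\rho)\|\lesssim1$ whenever $\rho t\ge1/4$ and $\rho s\ge1/4$.
\end{lem}
\begin{proof}
A $2\times2$ matrix of determinant one has the same norm as its inverse, so let $s\le t$. By scaling let $\rho=1$. Multiplying $\lambda$ by a constant does not change $\U$, so let $\lambda(s)=1$. Then $\lambda\approx1$ on $[s-1/8,s]$. For a small $h=h(K)>0$, the solution of \eqref{ode} with $Y(s-h)=\lambda(s-h)e_2$ satisfies $Y_2\approx1$ on $[s-h,s]$. Hence $z=\U(s,s-h,1)e_2=Y(s)$ has $z_1\approx1$ and $z_2\approx1$. By (E2), $\U(t,s,1)$ is bounded on $e_2$ and on $z$, and therefore on $e_1=(z-z_2e_2)/z_1$.
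\end{proof}

\subsection{The dissipative zone}
For bounded $\rho t$, Gronwall's inequality suffices.

\begin{lem}\label{lem:diss}
Under {\rm(N)}, for $0\le s\le t$, $\rho>0$ and $\ell=1,2$,
$$ e^{-K\rho t}\le\frac{B_\ell(s)}{B_\ell(t)}\,|\U(t,s,\rho)e_\ell|\le e^{K\rho t}. $$
\end{lem}
\begin{proof}
Fix $t$ and put $Z(\tau)=B(t)B(\tau)^{-1}\U(\tau,s,\rho)e_\ell$. By \eqref{ode},
$$ Z_1'=\rho\,\lambda^2(t)\lambda^{-2}(\tau)Z_2,\qquad Z_2'=-\rho\,\lambda^2(\tau)\lambda^{-2}(t)Z_1 . $$
The coefficient matrix has $L^1(s,t)$ norm at most $K\rho t$. It remains to compare $Z(t)=\U(t,s,\rho)e_\ell$ with $Z(s)=B_\ell(t)B_\ell(s)^{-1}e_\ell$ in both directions.
\end{proof}

\subsection{Spectral representation -- A dispersive estimate}
If $\lambda$ is eventually constant, the spectral measure of $L$ is explicit. Formula \eqref{spec} below is a version of the classical Bernstein--Szeg\H o formula; compare \cite{C}.

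\begin{lem}\label{lem:disp}
Under {\rm(D)} and {\rm(N)}, for $2^{-j}\le t\le T$ and $\ell=1,2$,
$$ \Big\|\frac{\Phi_\ell(t,|\D|)}{|\Phi_\ell(T,|\D|)|^2}P_j\Big\|_{L^1\to L^\infty}\lesssim\frac{2^{jn}(2^jt)^{-\nu}}{B_\ell(2^{-j})} . $$
\end{lem}
\begin{proof}
By scaling let $j=0$. Replace $\lambda(\tau)$ by $\lambda(\min(|\tau|,T))$, $\tau\in\R$.

{\sl Part 1.} We show that for $f\in C_0^\infty(\R)$ and all $t,s$,
\begin{equation}\label{spec}
f(L)(t,s)=\frac1{2\pi}\int f(\rho)\sum_{\ell=1}^2\frac{\Phi_\ell(t,\rho)\Phi_\ell(s,\rho)^T}{|\Phi_\ell(T,\rho)|^2}\d\rho .
\end{equation}
For $\Im z>0$ the solution $\Psi_+(t)=\U(t,T,z)(1,\i)^T$ of $L\Psi=z\Psi$ equals $e^{\i z(t-T)}(1,\i)^T$ for $t\ge T$. Write $\Psi_+(0)=(\alpha,\beta)^T$. Since $\lambda$ is even, $\Psi_-(t)=\diag(1,-1)\Psi_+(-t)$ is a solution decaying at $-\infty$, and $\det(\Psi_+,\Psi_-)=-2\alpha\beta$. The kernel of $(L-z)^{-1}$ jumps by $-J$ at $t=s$. For $\pm(t-s)>0$ it is therefore
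$$ \frac{\Psi_\pm(t)\Psi_\mp(s)^T}{-2\alpha\beta}=\frac12\,\U(t,0,z)\begin{pmatrix}-\alpha/\beta&\pm1\\\mp1&\beta/\alpha\end{pmatrix}\U(s,0,z)^T . $$
For real $z=\rho$ the matrix $U=\U(T,0,\rho)$ is real, and $\alpha=U_{22}-\i U_{12}$, $\beta=-U_{21}+\i U_{11}$. Hence
$$ |\alpha|=|\Phi_2(T,\rho)|,\qquad|\beta|=|\Phi_1(T,\rho)|,\qquad\Im(\beta\bar\alpha)=\det U=1 . $$
So the kernel extends continuously to real $z$, and there the middle matrix has the entrywise imaginary part $\diag(|\beta|^{-2},|\alpha|^{-2})$. As $L$ is real, Stone's formula gives \eqref{spec} almost everywhere. By the continuity in Lemma~\ref{lem:L}(b) it holds everywhere.

{\sl Part 2.} Take $\chi=\psi$ in the definition of $W$ and fix $x\in\R^n$. In polar coordinates, $W(y,x)=\int f_x(\rho)e^{-\i y\rho}\d\rho$ with
$$ f_x(\rho)=(2\pi)^{-n}\psi(\rho)\rho^{n-1}\int_{S^{n-1}}e^{\i\rho x\cdot\omega}\d\omega . $$
Thus $2\pi f_x=\check g$ for $g=W(\cdot,x)$. The convolution kernel of the operator in the statement, at the point $x$, is $\int f_x(\rho)\Phi_\ell(t,\rho)|\Phi_\ell(T,\rho)|^{-2}\d\rho$. By \eqref{spec} this is the $\ell$th column of $\check g(L)(t,0)$.

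Split $g=g_0+g_1$ with $g_0(y)=\phi(4y/t)g(y)$. Then $\check g_0(L)(t,0)=0$ by Lemma~\ref{lem:L}(a) and continuity. By \eqref{free}, $\|\check g_1\|_*\lesssim\|g_1\|_{W^{2,1}}\lesssim t^{-\nu}$. Finally, $c_1(t),c_2(t)\le K$ by (D), and $c_\ell(0)\le K^{1/2}/B_\ell(1)$ by (N). Lemma~\ref{lem:L}(b) completes the proof.
\end{proof}

\section{Main results -- Strichartz and dispersive estimates}\label{sec5}
Recall that $V=\lambda(|\D|u,u_t)^T$. The first theorem assumes no energy estimate, and its constant does not depend on the interval.

\begin{thm}\label{thm1}
Let $\lambda$ be measurable and satisfy {\rm(B)} on $I=[t_0,t_1]$. Let $r,\tilde r\ge r_*$ be admissible. Then every solution of \eqref{eq} satisfies
$$ \|V\|_{S^r(I)}\le C\big(\|V(t_0)\|_2+\|V(t_1)\|_2+\|\lambda F\|_{N^{\tilde r}(I)}\big) $$
with $C=C(n,r,\tilde r,K)$. For $r<r_*$ this is false, even if $F=0$. However, if $F=0$, then
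$$ \|V\|_{S^r(I)}\le C\sup_{t\in I}\|V(t)\|_2 $$
for every admissible $r$.
\end{thm}
\begin{proof}
Condition (B) implies \eqref{loc} at every scale. Lemma~\ref{lem:two} and Remark~\ref{rem:scale} give the first estimate for each $P_jV$, and Appendix A.3 sums the pieces. Its failure for $r<r_*$ is Example~\ref{ex:sharp}(i). For such $r$ write $1/r=(1-\theta)/2+\theta/r_*$. Then $\gamma=\theta/2$ and $1/q=\theta/r_*$. The last assertion follows from the case $r=r_*$ and the interpolation inequality
$$ \||\D|^{-\theta/2}V(t)\|_r\lesssim\|V(t)\|_2^{1-\theta}\||\D|^{-1/2}V(t)\|_{r_*}^\theta . \qedhere$$
\end{proof}

The second theorem concerns the Cauchy problem. Under (D) it shows that the energy inequality \eqref{energy} is equivalent to the whole family of Strichartz estimates. Part (b) applies to all coefficients of Examples~\ref{ex:HW} and~\ref{ex:H}.

\begin{thm}\label{thm2}
Let $\lambda$ be measurable and satisfy {\rm(D)}, and let $r,\tilde r$ be admissible.

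{\rm(a)} Put $m_\ell(\rho)=\sup_{0\le t\le T}|\Phi_\ell(t,\rho)|$. If $F=0$, then
$$ \|V\|_{S^r([0,T])}\le C(n,r,K)\big(\|m_1(|\D|)\nabla u_1\|_2+\|m_2(|\D|)u_2\|_2\big). $$

{\rm(b)} If {\rm(E1)} and {\rm(E2)} hold, then
\begin{equation}\label{full}
\|V\|_{S^r([0,\infty))}\le C(n,r,\tilde r,K,M)\big(\|u_1\|_{H^1}+\|u_2\|_2+\|\lambda F\|_{N^{\tilde r}([0,\infty))}\big).
\end{equation}
\end{thm}
\begin{proof}
{\sl Part 1.} Let $V$ have Fourier support in $1/2\le|\xi|\le2$, and let $G$ vanish for $t>1$. Then
\begin{equation}\label{unit}
\|V\|_{L^q([0,T];L^r)}\lesssim\sup_{0\le t\le T}\|V(t)\|_2 .
\end{equation}
For $t\le1$ this is Bernstein's inequality. On $[1,T]$ condition (D) implies \eqref{loc}, so Lemma~\ref{lem:two} applies. For $F=0$, scaling \eqref{unit} gives
$$ \|P_jV\|_{S^r([0,T])}\lesssim\sum_\ell\|m_\ell(|\D|)P_jV_\ell(0)\|_2 , $$
and Appendix A.3 proves (a).

{\sl Part 2.} By (a) and (E1) it remains to prove (b) for zero data, on $[0,T]$ and uniformly in $T$. By A.3 and Remark~\ref{rem:scale} we may assume that $F$ has Fourier support in $1/2\le|\xi|\le2$. If $F$ vanishes for $t>1$, then (E2) and the inequalities of Bernstein and H\"older give
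$$ \sup_t\|V(t)\|_2\le M\|\lambda F\|_{L^1L^2}\lesssim\|\lambda F\|_{L^{\tilde q'}L^{\tilde r'}} , $$
and \eqref{unit} applies. So let $F$ vanish for $t\le1$. Choose $\chi$ supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. We have to bound
$$ \mathcal TG(t)=-\int_1^t\U(t,s,|\D|)\chi(|\D|)JG(s)\d s $$
from $L^{\tilde q'}L^{\tilde r'}$ to $L^qL^r$ on $[1,T]$. Lemmas~\ref{lem:two} and~\ref{lem:hyp} give
$$ \|\U(\cdot,s,|\D|)\chi(|\D|)f\|_{L^q([1,T];L^r)}\lesssim\|f\|_2,\qquad1\le s\le T, $$
for all admissible $r$. By Minkowski's inequality this settles the case $\tilde r=2$. Since $\U(t,s,\rho)^T=J\U(s,t,\rho)J^{-1}$, its dual is
$$ \sup_t\|\mathcal TG(t)\|_2\lesssim\|G\|_{L^{\tilde q'}L^{\tilde r'}} , $$
which is the case $r=2$. Inserting this into Lemma~\ref{lem:two} settles the case $r,\tilde r\ge r_*$. Every remaining point $(1/r,1/\tilde r)$ lies in the convex hull of these cases, and complex interpolation finishes the proof.
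\end{proof}

The third theorem concerns decay at fixed times, and it also applies to Examples~\ref{ex:HW} and~\ref{ex:H}. Its multipliers divide each frequency by the factor by which the oscillations eventually amplify its energy. By Example~\ref{ex:echo} they cannot be omitted.

\begin{thm}\label{thm3}
Let $\lambda$ be measurable and satisfy {\rm(D)}, {\rm(N)}, {\rm(E1)} and {\rm(E2)}. Then there are measurable functions $\Gamma_1,\Gamma_2\approx1$ on $(0,\infty)$ with the following property. For $2<r\le\infty$, $s>n(1-2/r)$ and Schwartz functions $f_1,f_2$, the solution with $F=0$ and data $u_\ell=\Gamma_\ell(|\D|)f_\ell$ satisfies, for all $t\ge0$,
$$ \|(\nabla u,u_t)(t)\|_r\lesssim\lambda(t)^{-1}(1+t)^{-\nu(1-2/r)}\big(\|\langle\D\rangle^{s+1}f_1\|_{r'}+\|\langle\D\rangle^sf_2\|_{r'}\big). $$
\end{thm}
\begin{proof}
Put $\beta_{\ell j}=B_\ell(2^{-j})$. Lemmas~\ref{lem:diss} and~\ref{lem:hyp} give
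$$ |\Phi_\ell(t,\rho)|\approx\beta_{\ell j}\qquad\text{for }t\ge2^{-j},\quad2^{j-1}\le\rho\le2^{j+1}. $$
By a diagonal argument, $|\Phi_\ell(T,\cdot)|^{-2}$ converges along a sequence $T\to\infty$, weakly-$*$ in $L^\infty$ of each of these intervals, to a function $w_\ell$. On the $j$th interval $w_\ell\approx\beta_{\ell j}^{-2}$. Hence
$$ \Gamma_\ell(\rho)=w_\ell(\rho)\sum_j\beta_{\ell j}^2\,\psi(2^{-j}\rho)\approx1 . $$
The solution is $V=\sum_jV^{(j)}$ with
$$ V^{(j)}(t)=A_{1j}(t)|\D|f_1+A_{2j}(t)f_2,\qquad A_{\ell j}(t)=\beta_{\ell j}^2\,\Phi_\ell(t,|\D|)w_\ell(|\D|)P_j . $$

Let $M_{1j}=2^{-j}\langle2^j\rangle$ and $M_{2j}=1$. By (E1), $\beta_{\ell j}\lesssim M_{\ell j}$, and the symbol of $A_{\ell j}(t)$ is $O(M_{\ell j})$ for all $t\ge0$. We claim that
$$ \|A_{\ell j}(t)\|_{L^1\to L^\infty}\lesssim M_{\ell j}\,2^{jn}(1+2^jt)^{-\nu}. $$
For $t\le2^{-j}$ this follows from the bound for the symbol. For $t\ge2^{-j}$ it follows from Lemma~\ref{lem:disp}. Indeed, for fixed $t$ and $x$ the kernel estimated there is the integral of $|\Phi_\ell(T,\cdot)|^{-2}$ against a fixed bounded function supported in the $j$th interval, so the estimate passes to the limit.

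Put $\theta=1-2/r>0$. Interpolation with the $L^2$ bound gives
$$ \|V^{(j)}(t)\|_r\lesssim2^{jn\theta}(1+2^jt)^{-\nu\theta}\langle2^j\rangle^{-s}\big(\|\langle\D\rangle^{s+1}f_1\|_{r'}+\|\langle\D\rangle^sf_2\|_{r'}\big). $$
On a dyadic shell $|\D|u$ may be replaced by $\nabla u$, also for $r=\infty$. Finally, $1+2^jt\ge\min(1,2^j)(1+t)$, and the resulting sum over $j$ converges because $n>\nu$ and $s>n\theta$.
\end{proof}

We close with two nonlinear consequences. The second needs no smallness and no regularity beyond finite energy.

\begin{cor}
Assume {\rm(D)}, {\rm(E1)} and {\rm(E2)}, and let $F=\pm|u|^{p-1}u$ in \eqref{eq}.

{\rm(a)} If $n=3$, $p=5$ and $(u_1,u_2)$ is small in $H^1\times L^2$, there is a global solution with $\lambda u\in L^5L^{10}$ and $\|(\nabla u,u_t)(t)\|_2\lesssim1/\lambda(t)$.

{\rm(b)} If $n\ge2$, $p=(n+3)/(n-1)$ and $|\D|^{-1/2}(u_1,u_2)$ is small in $H^1\times L^2$, there is a global solution with $\lambda u\in L^{r_*}L^{r_*}$.
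\end{cor}
\begin{proof}
In (a), estimate \eqref{full} with $r=10/3$, $\tilde r=2$ and Sobolev embedding bound $\|\lambda u\|_{L^5L^{10}}$ by the data and $\|\lambda F\|_{L^1L^2}$. In (b), estimate \eqref{full} for $|\D|^{-1/2}u$ with $r=\tilde r=r_*$ bounds $\|\lambda u\|_{L^{r_*}L^{r_*}}$ by the data and $\|\lambda F\|_{L^{r_*/p}L^{r_*/p}}$. Letting $\rho\to0$ in (E2) shows that $\lambda\ge1/M$. Hence
$$ \lambda|F(u)-F(v)|\lesssim(|\lambda u|+|\lambda v|)^{p-1}|\lambda(u-v)| . $$
By H\"older's inequality, Duhamel's formula defines a contraction on a small ball in either norm. The energy decay in (a) follows from \eqref{energy}.
\end{proof}

\begin{cor}
Let $m\colon[0,\infty)\to(0,\infty)$ be continuous and $0<T\le\infty$. Let $u$ solve the Kirchhoff equation $u_{tt}=m(\|\nabla u\|_2^2)\Delta u$ on $[0,T)\times\R^n$, with $\|(\nabla u,u_t)(t)\|_2\le R$ for all $t$. Then
$$ \|(\nabla u,u_t)\|_{S^r([0,T))}\le C(n,r,m,R) $$
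for every admissible $r$.
\end{cor}
\begin{proof}
The speed $a=m(\|\nabla u\|_2^2)^{1/2}$ is measurable and lies between two positive constants. After the bi-Lipschitz change of time from Section 1, Theorem~\ref{thm1} applies on every compact subinterval with the same constant.
\end{proof}

\begin{rem}
If $\inf m>0$, the bound $R$ follows from conservation of the Kirchhoff energy. We do not know whether Theorem~\ref{thm2} extends to matrix-valued speeds. Example~\ref{ex:sharp}(ii) shows that the present proof does not.
\end{rem}

\begin{appendix}
\section{Elementary facts from harmonic analysis}
The following standard facts were used above.

1. {\em The free kernel.} For $|x|\le1$, \eqref{free} follows by integration by parts in $\rho=|\xi|$. For $|x|\ge1$ use
$$ \int_{S^{n-1}}e^{\i\rho x\cdot\omega}\d\omega=\sum_\pm e^{\pm\i\rho|x|}a_\pm(\rho|x|) $$
with symbols $a_\pm$ of order $-\nu$. Integration by parts in $\rho$ gives $|\partial_y^mW|\lesssim\langle x\rangle^{-\nu}\langle|x|-|y|\rangle^{-N}$ for every $N$. Now \eqref{free} follows from $\langle y\rangle\lesssim\langle x\rangle\langle|x|-|y|\rangle$.

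2. {\em Decomposition by size}, as in \cite[Lemma 5.1]{KT}. Let $1\le p<\infty$, $\kappa>0$ and $f\in L^p$. Then $f=\sum_{m\in\mathbb Z}f_m$ with disjoint supports and
$$ \|f_m\|_{p_1}\le a_m2^{\kappa m(1/p_1-1/p)}\quad(1\le p_1\le\infty),\qquad\sum_ma_m^p\lesssim\|f\|_p^p . $$
To see this, let $f^*$ be the decreasing rearrangement of $|f|$ and $h_m=f^*(2^{\kappa m})$. Let $f_m$ be the restriction of $f$ to the set $\{h_{m+1}<|f|\le h_m\}$, which has measure at most $2^{\kappa(m+1)}$. Take $a_m=2^\kappa2^{\kappa m/p}h_m$. The construction is measurable in parameters.

3. {\em Summation of dyadic pieces.} For admissible $r$,
$$ \|V\|_{S^r}^2\lesssim\sum_j\|P_jV\|_{S^r}^2,\qquad\sum_j\|P_jG\|_{N^r}^2\lesssim\|G\|_{N^r}^2 . $$
Both follow from the Littlewood--Paley theorem and Minkowski's inequality, because $q\ge2$ and $2\le r<\infty$.
\end{appendix}

\end{document}
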